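# New eigenvalues of finite coverings: a short proof of the Ballmann–Mondal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballmann and Mondal proved that if a nodal domain of a $\lambda$-eigenfunction splits into $j$ components in a finite Riemannian covering, then the covering has at least $j-1$ new eigenvalues strictly below $\lambda$. We give a short proof that does not use unique continuation: with fewer new eigenvalues, a count of linear equations would produce an eigenfunction that is not differentiable. The same count, with one application of unique continuation, gives their general estimate for all nodal domains at once.

## 1. The theorem, and what is new

Let $p\colon M'\to M$ be a finite Riemannian covering of complete connected Riemannian manifolds, and let $\Delta=-\operatorname{div}\nabla$. Eigenfunctions are real, nonzero and square integrable. The two manifolds have the same bottom $\lambda_{\rm ess}\in[0,\infty]$ of the essential spectrum (see §2). Below it, the spectrum of $M$ consists of eigenvalues $\lambda_0<\lambda_1\le\lambda_2\le\cdots$.

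For $\lambda<\lambda_{\rm ess}$, let $N_M(\lambda)$ and $N_M(\lambda-)$ count the eigenvalues of $M$ in $[0,\lambda]$ and $[0,\lambda)$, with multiplicity. The covering is *$\lambda_k$-stable* if $N_{M'}(\lambda_k)=N_M(\lambda_k)$.

Fix a $\lambda$-eigenfunction $\varphi$ on $M$ with $\lambda<\lambda_{\rm ess}$. A *nodal domain* is a component $U$ of $\{\varphi\ne0\}$. Write $j(U)$ for the number of components of $p^{-1}(U)$.

**Theorem 1** (Ballmann–Mondal [BM, Theorem A]). *For every nodal domain $U$ of $\varphi$,*
$$N_{M'}(\lambda-)\ \ge\ N_M(\lambda-)+j(U)-1 .$$
*In particular, if $\lambda\le\lambda_k<\lambda_{\rm ess}$ and $p$ is $\lambda_k$-stable, then $p^{-1}(U)$ is connected.*

This is the main theorem of [BM]. It is deduced there from the following general form, which we also prove.

**Theorem 2** ([BM, Theorem 4.2]). *There are at least $\sum_U (j(U)-1)$ linearly independent eigenfunctions on $M'$ that have eigenvalues in $(0,\lambda)$ and are orthogonal to $p^*L^2(M)$. Here $U$ runs over all nodal domains of $\varphi$. In particular,*
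$$N_{M'}(\lambda-)\ \ge\ N_M(\lambda-)+\sum_U\,(j(U)-1).$$

### The previous proof

The only earlier proof I know is the original one. The later papers [BMP] and [HP] on new eigenvalues of coverings address different questions.

The proof in [BM] attaches a function to each lifted nodal domain. This function is one multiple of $\varphi\circ p$ on that domain, zero on the other lifts of the same domain, and another multiple of $\varphi\circ p$ everywhere else. These functions are linearly dependent, and the dimension of their span is found by solving for all their linear relations. The intersection of the span with the $\lambda$-eigenspace is then determined by unique continuation. Finally, an abstract lemma on spectral projections, set up through the polar decomposition [BM, Lemma A.2], turns the two dimensions into an eigenvalue count.

### What is new

The two theorems are due to Ballmann and Mondal. The proof given here is simpler in three ways.

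1. **Theorem 1 is proved without unique continuation.** This is the deepest input of the original proof; for smooth metrics it rests on Carleman estimates or frequency monotonicity. We use only Hopf's boundary point lemma, an elementary consequence of the maximum principle. Unique continuation remains in one line of the proof of Theorem 2.
2. **There is no rank computation.** We use disjointly supported pieces of $\varphi\circ p$ and require their fibre sums to vanish. This costs one linear equation per nodal domain and gives orthogonality to every lifted function at once. We then only compare the numbers of equations and unknowns.
3. **There is no auxiliary operator lemma.** We apply Rayleigh's principle to a single function.

We also prove the energy identity for the test function, which [BM] uses without proof. No regularity of nodal sets is needed.

Both proofs descend from Courant's nodal domain argument [CH, Ch. VI, §6]. Running that argument within a symmetry class is a known device [BH, §2.4]. Functions with zero fibre sum are the standard description of the new spectrum [BMP, §2], [HP, §2]. Avoiding unique continuation by treating one sign at a time has a precedent in Alessandrini's version of Courant's theorem for Hölder coefficients [Al].

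## 2. Standard facts

The proof of Theorem 1 uses the following textbook facts on a complete connected Riemannian manifold.

**(a) Weak formulation** (see [St]). The Laplacian is essentially self-adjoint on $C_c^\infty$, and its form domain is $H^1=\{v\in L^2:\nabla v\in L^2\}$. Its $\lambda$-eigenfunctions are exactly the nonzero smooth $L^2$ solutions of $\Delta\psi=\lambda\psi$. They lie in $H^1$ and satisfy $\int\langle\nabla\psi,\nabla v\rangle=\lambda\int\psi v$ for all $v\in H^1$.

**(b) Rayleigh's principle.** Let $\lambda<\lambda_{\rm ess}$, and let $u\in H^1$ be orthogonal to all eigenfunctions with eigenvalue less than $\lambda$. If $\int|\nabla u|^2=\lambda\int u^2$, then $\Delta u=\lambda u$. Indeed, the spectral measure $\mu$ of $u$ is carried by $[\lambda,\infty)$, and $\int(t-\lambda)\,d\mu(t)=0$.

**(c) Hopf's lemma** [GT, Lemma 3.4]. Let $B$ be an open Euclidean ball with closure in a coordinate chart. Let $f$ be smooth near $\overline B$, with $f>0$ and $\Delta f\ge0$ in $B$. If $f(z)=0$ at some $z\in\partial B$, then the outward radial derivative of $f$ at $z$ is negative.

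The proof of Theorem 2 uses the following in place of (c).

**(d) Unique continuation** [Ar]. A solution of $\Delta f=\lambda f$ that vanishes on a nonempty open set vanishes identically.

The equality $\lambda_{\rm ess}(M')=\lambda_{\rm ess}(M)$, which is implicit in the statements, is also standard [BMP, §2.1]. We recall the reason. The number $\lambda_{\rm ess}$ is the supremum, over compact sets $K$, of the infimum of the Rayleigh quotients of test functions supported outside $K$. Compactly supported Lipschitz test functions move up by $f\mapsto f\circ p$ and down by $u\mapsto\big(\sum_{y\in p^{-1}(\cdot)}u(y)^2\big)^{1/2}$. Neither operation increases the Rayleigh quotient.

## 3. The proof

Put $p^*f=f\circ p$ and $\psi=p^*\varphi$. Let $p_*u(x)=\sum_{y\in p^{-1}(x)}u(y)$ be the fibre sum, so that
$$\int_{M'}u\cdot p^*f=\int_M p_*u\cdot f. \tag{1}$$
Let $E$ and $E'$ be the spans of the eigenfunctions with eigenvalue less than $\lambda$ on $M$ and $M'$, respectively. Eigenfunctions lift to eigenfunctions, so there is an orthogonal decomposition
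$$E'=p^*E\oplus W,\qquad \dim W=N_{M'}(\lambda-)-N_M(\lambda-).$$

**Lemma.** *Suppose that $U_1,\dots,U_r$ are distinct nodal domains of $\varphi$ with $\sum_i (j(U_i)-1)>\dim W$. Then $M'$ has a smooth $\lambda$-eigenfunction $u=c\psi$ with $p_*u=0$, where $c$ equals a constant $c_V$ on each component $V$ of each $p^{-1}(U_i)$, and $c=0$ elsewhere.*

*Proof.* Regard the numbers $c_V$ as $\sum_i j(U_i)$ unknowns. Each component $V$ of $p^{-1}(U_i)$ covers $U_i$, say with $d_V$ sheets. So $p_*u=0$ amounts to the $r$ linear equations
$$\sum_{V\subset p^{-1}(U_i)}d_V\,c_V=0\qquad(i=1,\dots,r).$$
The condition $u\perp W$ adds $\dim W$ equations. There are more unknowns than equations, so there is a solution $u\neq0$. By (1), $u\perp p^*E$. Hence $u\perp E'$.

We claim that $c\psi\in H^1$ and $\nabla(c\psi)=c\nabla\psi$. The function $c$ is bounded, locally constant on $\{\psi\ne0\}$, and zero on $\{\psi=0\}$. Choose a smooth function $\theta$ with $\theta(t)=0$ for $|t|\le1$ and $\theta(t)=t$ for $|t|\ge2$. Then $c\,\varepsilon\,\theta(\psi/\varepsilon)$ is smooth, with gradient $c\,\theta'(\psi/\varepsilon)\nabla\psi$. As $\varepsilon\to0$, these converge in $L^2$ to $c\psi$ and $c\nabla\psi$, by dominated convergence. This proves the claim.

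The same holds with $c^2$ in place of $c$. Therefore (a) gives
$$\int|\nabla u|^2=\int\big\langle\nabla\psi,\nabla(c^2\psi)\big\rangle=\lambda\int c^2\psi^2=\lambda\int u^2 .$$
By (b), $u$ is a $\lambda$-eigenfunction. Since $c\psi$ is continuous, it agrees everywhere with its smooth representative. ∎

**Proof of Theorem 1.** We may assume $\varphi>0$ on $U$. Suppose that $j(U)-1>\dim W$. Apply the Lemma to the single domain $U$ to get $u=c\psi$, and choose $V$ with $c_V\ne0$.

Since $j(U)\ge2$ and $M'$ is connected, $V$ has a boundary point. In a chart around it, pick a nearby point of $V$, and let $B$ be the largest open Euclidean ball about that point contained in $V$. Then $\partial B$ contains a point $z\in\partial V$, and $\psi(z)=0$.

Let $\gamma(t)=z+t\nu$, where $\nu$ is the outward radial direction of $B$ at $z$. In $B$ we have $\psi>0$ and $\Delta\psi=\lambda\psi\ge0$, so (c) gives $a:=(\psi\circ\gamma)'(0)<0$. For small $t>0$ it follows that $\psi(\gamma(t))<0$, and so $\gamma(t)\notin p^{-1}(U)$. Thus, for $t$ near $0$,
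$$u(\gamma(t))=\begin{cases}c_V\,\psi(\gamma(t)),&t\le0,\\[2pt] 0,&t\ge0.\end{cases}$$
The one-sided derivatives at $t=0$ are $c_Va\ne0$ and $0$. This contradicts the smoothness of $u$. Hence $j(U)-1\le\dim W$, which is the asserted inequality.

If $p$ is $\lambda_k$-stable, then every eigenfunction of $M'$ with eigenvalue at most $\lambda_k$ is a lift. For $\lambda\le\lambda_k$ this gives $W=0$, and hence $j(U)=1$. ∎

**Proof of Theorem 2.** Suppose that $\sum_U(j(U)-1)>\dim W$. Then a finite subsum already exceeds $\dim W$, and the Lemma gives an eigenfunction $u=c\psi$ with $p_*u=0$. Choose $V$ with $c_V\neq0$. The solution $u-c_V\psi$ vanishes on $V$, so by (d) it vanishes on $M'$. Then $p_*u=c_V\deg(p)\,\varphi\ne0$, a contradiction. Hence $\dim W\ge\sum_U(j(U)-1)$.

It remains to see that $W$ is spanned by eigenfunctions of the stated kind. The operator $\Delta$ is symmetric on $E'$ and preserves $p^*E$, so $W$ has a basis of eigenfunctions $w$ with eigenvalues less than $\lambda$. Since $p_*$ commutes with $\Delta$, we have $p_*w\in E$. By (1), we also have $p_*w\perp E$. So $p_*w=0$, that is, $w\perp p^*L^2(M)$. In particular $w$ is not constant, so its eigenvalue is positive. ∎

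## 4. A by-product

The proofs of the two theorems are now complete. We add a short proof of a stronger form of one of their applications.

Suppose that a $\lambda_1$-eigenfunction has a disconnected nodal set. Using intersection numbers and the structure of the singular nodal set, [BM, Theorem D] constructs a double covering with a new eigenvalue below $\lambda_1$. For orientable $M$, it constructs such a cyclic covering of every degree. A direct gluing avoids these tools and removes the orientability assumption.

**Corollary 3.** *Suppose that $\lambda_1<\lambda_{\rm ess}$ and that a $\lambda_1$-eigenfunction $\varphi$ on $M$ has a disconnected nodal set. Then for every $n\ge2$ there is a connected $n$-sheeted cyclic Riemannian covering $M'\to M$ with*
$$N_{M'}(\lambda_1-)\ \ge\ N_M(\lambda_1-)+2(n-1).$$

*Proof.* By Courant's theorem, $\varphi$ has exactly two nodal domains, $U_\pm=\{\pm\varphi>0\}$. Write the nodal set as a disjoint union of nonempty closed sets $Z_0$ and $Z_1$. By (d) and the strong maximum principle, $\varphi$ takes both signs near each of its zeros. So the open sets
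$$A=M\setminus Z_1=U_+\cup Z_0\cup U_-,\qquad C=M\setminus Z_0=U_+\cup Z_1\cup U_-$$
are connected. They cover $M$, and $A\cap C=U_+\sqcup U_-$.

Take copies $A_k$ and $C_k$ for $k\in\mathbb Z/n$. Glue $A_k$ to $C_k$ along $U_+$, and to $C_{k+1}$ along $U_-$. The result is a connected $n$-sheeted cyclic covering with $j(U_+)=j(U_-)=n$. Give it the lifted metric and apply Theorem 2. ∎

The bounds in Theorem 2 and Corollary 3 are attained. For $\varphi=\sin x$ and the covering $\mathbb R/2\pi n\mathbb Z\to\mathbb R/2\pi\mathbb Z$, we have $N_M(1-)=1$ and $N_{M'}(1-)=2n-1$.
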